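\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Subexponential covers for groups of prime-power order}
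\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p^{f_p(n)}$ be the least order of a group in which every group of order $p^n$ can be embedded. Cayley's theorem gives $f_p(n)\le(p^n-1)/(p-1)$. We prove that $f_p(n)\le\exp(n^{15/16+o(1)})$, uniformly in $p$. This establishes the upper bound asked for by Kohl in the Kourovka Notebook, and answers a question of Cameron, Craven, Dorbidi, Harper and Sambale. It follows from an effective Ado theorem for finite $p$-groups: every group of order $p^n$ acts faithfully on an abelian $p$-group of composition length at most $\exp(n^{15/16+o(1)})$. For this length we also prove lower bounds, which are superpolynomial for each $p$ and of the form $\exp(cn^{1/4})$ when $p$ may vary. The proof uses two structure theorems for arbitrary finite $p$-groups. Finally, we find a set of abelian groups none of whose minimum covers is abelian.
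\end{abstract}

\section{Introduction}

How large must a group be if it is to contain a copy of every group of a given order? Following Cameron, Craven, Dorbidi, Harper and Sambale~\cite{ccdhs}, we call a finite group a \emph{cover} of a set of groups if each member of the set embeds in it. A cover of least order is \emph{minimum}, and a cover of the set of all groups of order $N$ is an \emph{$N$-cover}. By Sylow's theorem, a minimum $p^n$-cover is a $p$-group, and we denote its order by $p^{f_p(n)}$. The known bounds are
\[
\bigl(\tfrac{2}{27}+o(1)\bigr)n^2\le f_p(n)\le\frac{p^n-1}{p-1}.
\]
The first is \cite[Theorem~6.9]{ccdhs}, and the second comes from a Sylow subgroup of the symmetric group of degree $p^n$. This paper is concerned with the following questions, due respectively to Kohl \cite[Problem~18.51]{kourovka} and to the authors of \cite[Question~6.10]{ccdhs}.

\begin{que}\label{q:kohl}
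For fixed $p$, is the growth of $f_p(n)$ faster than polynomial but slower than exponential?
\end{que}

\begin{que}\label{q:uniform}
Can the bounds above be improved, and can $f_p(n)$ be bounded above by a function of $n$ alone?
\end{que}

Our main theorem gives affirmative answers to Question~\ref{q:uniform} and to the second half of Question~\ref{q:kohl}.

\begin{thm}\label{t:cover}
There is an absolute constant $C$ such that, for all primes $p$ and all $n\ge2$,
\[
f_p(n)\le\exp\bigl(Cn^{15/16}(\log n)^5\bigr).
\]
\end{thm}

\begin{rem}
Taking a direct product over the prime divisors of $N$, we obtain a group of order $\exp(N^{o(1)})$ which contains every nilpotent group of order $N$. The cover provided by Cayley's theorem has order $N!$.
\end{rem}

Our covers are automorphism groups of abelian groups. Define the \emph{length} of a finite abelian $p$-group $A$ to be $\len A=\log_p|A|$. Let $\mu_p(n)$ be the least integer such that every group of order $p^n$ acts faithfully on an abelian $p$-group of length at most $\mu_p(n)$. We cannot restrict to vector spaces over $\mathbb F_p$, since the cyclic group of order $p^n$ would then need dimension greater than $p^{n-1}$. The next theorem shows that $\mu_p(n)$ has exactly the kind of growth described in Question~\ref{q:kohl}.

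\begin{thm}\label{t:module}\quad
\begin{enumerate}
\item There is an absolute constant $C$ such that $\mu_p(n)\le\exp(Cn^{15/16}(\log n)^5)$ for all primes $p$ and all $n\ge2$.
\item For each prime $p$ there is $c_p>0$ such that $\mu_p(n)\ge n^{c_p\log n}$ for all large $n$.
\item There is $c>0$ such that $\max_p\mu_p(n)\ge\exp(cn^{1/4})$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (b) and (c) limit what can be achieved with covers of the form $\Aut(A)$. They do not give a lower bound for $f_p(n)$, and we do not settle the first half of Question~\ref{q:kohl}.
\end{rem}

Part (a), proved in Section~\ref{s:modules}, is an analogue of Ado's theorem. As in the constructions of Birkhoff~\cite{birkhoff} for nilpotent Lie algebras and Jennings~\cite{jennings} for $p$-groups, the module comes from truncating an algebra. There are two obstacles to making it small. The first is large nilpotency class, which leads to exponential bounds even for Lie algebras (see Burde~\cite{burde}). We remove it in Section~\ref{s:class}.

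\begin{thm}\label{t:class}
Let $b\ge1$. Every group of order $p^n$ has a normal subgroup of class at most $b$ and index $p^a$, where $a=O(n^4b^{-7/2})$.
\end{thm}

In particular, $a$ and $b$ can both be taken to be $O(n^{8/9})$. The second obstacle is large exponent. It forces us to use the integral group ring, where the dimension subgroups need not be the terms of the lower central series~\cite{rips}. In Section~\ref{s:exponent} we show that large exponent is confined to a quotient of small rank.

\begin{thm}\label{t:rank}
Let $n\ge2$ and $k\ge1$. Every $p$-group $G$ of order at most $p^n$ has a normal subgroup $H$ of exponent at most $p^k$ such that $G/H$ has rank $O(n(\log n)^3/k)$.
\end{thm}

The classical bounds for the rank in terms of elementary abelian normal subgroups are quadratic (see~\cite{hpps}). They would give $O(n^2/k^2)$ here, which says nothing for the values of $k$ that we need.

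The lower bounds in Theorem~\ref{t:module} are proved in Section~\ref{s:lower}. In Section~\ref{s:abelian} we answer \cite[Question~7.2]{ccdhs}, which asks whether a set of abelian $p$-groups always has an abelian minimum cover. Lazorec~\cite{lazorec} gave negative answers to the supersoluble and metabelian analogues, leaving this case open.

\begin{thm}\label{t:abelian}
No minimum cover of $\{C_8,\,C_4^2,\,C_2^4\}$ is abelian.
\end{thm}

The last section lists some remaining problems.

\paragraph{Notation.}
We write $C_m$ for the cyclic group of order $m$, $\Z_p$ for the $p$-adic integers, and $I(G)$ for the augmentation ideal of $\Z_pG$. The \emph{rank} of a finite $p$-group is the least $r$ such that every subgroup has $r$ generators. We put $[x,y]=x^{-1}y^{-1}xy$, and unbracketed commutators are left-normed. Constants implied by $O(\cdot)$ are absolute; in particular they do not depend on $p$.

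\section{General results}\label{s:prelims}

Both $f_p$ and $\mu_p$ are non-decreasing. We first reduce Theorem~\ref{t:cover} to Theorem~\ref{t:module}(a).

\begin{lemma}\label{l:cover}
We have $f_p(n)\le\mu_p(n)^4$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_p(n)$. Every abelian $p$-group of length at most $\mu$ is a direct factor of $B=\prod_{i\le\mu}(C_{p^i})^{\lfloor\mu/i\rfloor}$. So $\Aut(B)$ is a $p^n$-cover. Now $\len B\le\mu^2$ and $\len\End(B)\le(\len B)^2$.
\end{proof}

We use three elementary facts without further comment. If a subgroup of index $i$ in $G$ has a faithful module of length $l$, then the induced module is faithful of length $il$. If $G$ is a $p$-group of order at most $p^n$, then its derived length is at most $\lfloor\log_2n\rfloor+1$. For such $G$, the ring $\Z_pG/I(G)^m$ is spanned by at most $(n+1)^m$ elements, namely products of fewer than $m$ factors $g-1$ with $g$ in a fixed generating set.

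A \emph{filtration} of a group $G$ is a function $w\colon G\to[0,\infty]$, infinite exactly at the identity, such that
\[
w(xy^{-1})\ge\min(w(x),w(y)),\qquad w([x,y])\ge w(x)+w(y).
\]
The sets $G_t=\{x:w(x)\ge t\}$ and $G_{>t}=\{x:w(x)>t\}$ are normal subgroups. If $w$ is positive, then $\bigoplus_tG_t/G_{>t}$ is a graded Lie ring.

The next lemma is a relative form of the collection argument of Jennings~\cite{jennings} and Lazard~\cite{lazard}. Let $E>0$, and let $w$ be a positive filtration of a finite $p$-group $H$ such that
\begin{equation}\label{e:power}
w(h^p)\ge\min(p\,w(h),\,w(h)+E)\qquad(h\in H).
\end{equation}
Give the product $p^v(h_1-1)\cdots(h_j-1)$ the \emph{weight} $vE+\sum w(h_i)$. Let $A_m\subseteq\Z_pH$ be the span of the products of weight at least $m$.

Let $Y$ be a normal subgroup of $H$ containing $H_{>E/(p-1)}$, and define $B_m\subseteq\Z_pY$ in the same way as $A_m$, using only elements of $Y$. For each $t$, choose elements of $H_t$ giving a basis of the elementary abelian group $H_tY/H_{>t}Y$, and list all these elements as $g_1,\dots,g_s$ in order of weight. For $0\le\alpha_i<p$ put
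\[
x^\alpha=(g_1-1)^{\alpha_1}\cdots(g_s-1)^{\alpha_s},\qquad w(\alpha)=\textstyle\sum\alpha_iw(g_i).
\]
The products $g_1^{\alpha_1}\cdots g_s^{\alpha_s}$ form a transversal for $Y$, so the $x^\alpha$ form a basis of $\Z_pH$ as a right $\Z_pY$-module.

\begin{lemma}\label{l:collect}
With this notation, $A_m\subseteq\sum_\alpha x^\alpha B_{m-w(\alpha)}$.
\end{lemma}

\begin{proof}
The right side is $p$-adically closed, the set of weights is discrete, and $A_t\to0$ as $t\to\infty$. So it suffices to show that a product of weight $t\ge m$ lies in the right side modulo products of greater weight. We use induction on the number of factors $h_i-1$.

Since $hh'-1=(h-1)+(h'-1)+(h-1)(h'-1)$, each factor may be replaced by a sum of factors $g_i-1$ and $y-1$, with $y\in Y$, of the same weight. Since $hh'-h'h=h'h([h,h']-1)$, interchanging adjacent factors introduces only a product with fewer factors and weight at least $t$. Finally, $(g_i-1)^p$ is a linear combination of $g_i^p-1$ and the elements $p(g_i-1)^r$ with $0<r<p$. These have fewer factors, and they have weight at least $p\,w(g_i)$ because $w(g_i)\le E/(p-1)$. So the product can be collected into the required form.
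\end{proof}

\section{Subgroups of small class}\label{s:class}

Here we prove Theorem~\ref{t:class}. We choose a filtration which makes the small weights as large as possible, somewhat in the manner of Kempf's optimal destabilising flags~\cite{kempf}. If many weights were still small, we could improve the filtration by perturbing it. The direction of the perturbation comes from Proposition~\ref{p:graded}, which in turn depends on a counting lemma.

Let $0<\eps\le1/20$, and let $V=\bigoplus_{\alpha\in\R^m}V_\alpha$ be a graded abelian $p$-group of length at most $n$. We call $\alpha$ the \emph{multidegree}, and $|\alpha|=\sum\alpha_i$ the \emph{depth}, of the elements of $V_\alpha$. Suppose that we are given homogeneous endomorphisms of $V$, called \emph{letters} and acting on the right, each with a \emph{type} in $\{0,\dots,m\}$. Letters of type $0$ have multidegree $0$. A letter of type $j\ge1$ has multidegree $\lambda e_j$, where $0<\lambda<\eps$ and $e_j$ is the $j$th standard basis vector.

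\begin{lemma}\label{l:types}
Suppose that the nonzero iterated Lie commutators of letters have at most $n$ different multidegrees. Then only $O(n\sqrt\eps)$ types $j\ge1$ occur in products of letters which have depth at least $1/10$ and are nonzero on $V_0$.
\end{lemma}

\begin{proof}
Put $h=\lceil\eps^{-1/2}\rceil$. By averaging, choose $r\in[0,1/20]$ such that the components of $V$ with depth within $(h+3)\eps$ of $r$ have total length $l\le40(h+3)\eps n$.

Let $A$ be the set of types $j\ge1$ occurring in a product which is nonzero on some component of depth in $[r,r+\eps]$. We claim that $|A|\le l+n/h$.

For $j\in A$, choose a homogeneous $v$ of depth in $[r,r+\eps]$ and letters $y_1,\dots,y_k,x$, with $x$ of type $j$, such that $vy_1\cdots y_kx\ne0$. Make the choice so that the pair
\[
\pi(j)=(\text{depth of }vy_1\cdots y_k,\ k)
\]
is lexicographically least. If some $y_i$ has type $j'\ge1$, then $\pi(j')<\pi(j)$.

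First consider those $j$ for which $vy_1\cdots y_k$ has depth less than $r+(h+2)\eps$. For each of them, join the multidegrees of $vy_1\cdots y_k$ and $vy_1\cdots y_kx$ by an edge. The resulting graph has at most $l$ vertices. It is a forest, since its edges have linearly independent directions. So there are at most $l$ such $j$.

For each other $j$, more than $h$ of the letters $y_i$ have positive type. For such an index $i$, apply the commutator
\[
[y_i,[y_{i+1},\dots,[y_k,x]\cdots]]
\]
to $vy_1\cdots y_{i-1}$. One term is $vy_1\cdots y_kx$. In every other term, $x$ is applied to the image of $v$ under a proper subword of $y_1\cdots y_k$, so the term vanishes by the minimality of $\pi(j)$. Thus the commutator is nonzero. Different indices $i$ give different depths. Moreover, the multidegree determines $j$, as the type in its support on which $\pi$ is greatest. So there are at most $n/h$ such $j$, and the claim follows.

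The same argument applies to the transposed letters acting on $\Hom(V,\Q/\Z)$, with the dual of $V_\alpha$ placed in multidegree $-\alpha$. It shows that at most $l+n/h$ positive types occur in products having nonzero image in a component of depth in $[r,r+\eps]$. Every product as in the statement has an initial segment with depth in this interval. Hence at most $2(l+n/h)=O(n\sqrt\eps)$ positive types occur.
\end{proof}

In a graded Lie ring, a \emph{word} is a bracket $[v,x_1,\dots,x_k]$ of nonzero homogeneous elements, with $k\ge0$. Its \emph{letters} are $x_1,\dots,x_k$.

\begin{prop}\label{p:graded}
Let $L=\bigoplus_{0<t\le1}L_t$ be a graded Lie ring of order $p^n$. Let $b$ be an integer with $20\le b\le n$, and put $\eps=1/b$. Then $L_{<\eps}=\bigoplus_{t<\eps}L_t$ has a graded additive subgroup $K$ with
\[
\len(L_{<\eps}/K)=O(n^4b^{-7/2})
\]
such that, in every nonzero word, the letters lying in $K$ have total degree at most $1/2$.
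\end{prop}

\begin{proof}
\emph{Step 1: the choice of $K$.}
Let $L(s)$ be the sum of the $L_t$ with $t$ in the interval $((s-1)\eps,s\eps]$. Put $d=40n/b$. For $1\le s\le b$, call $s$, and the corresponding interval, \emph{thin} if $\len(L(s)\oplus L(s+1))\le d$. At most $b/20$ values of $s$ are not thin.

We say that the letter $x_i$ of a nonzero word \emph{acts at $s$} if $[v,x_1,\dots,x_{i-1}]\in L(s)$. The letters of degree less than $\eps$ which act at a given $s$ have total degree less than $2\eps$. For a graded subgroup $K$ of $L_{<\eps}$, let $\rho_s(K)$ be its image in $\Hom(L(s),L(s)\oplus L(s+1))$ under the adjoint action. If $s$ is thin then $\len\rho_s(K)\le d^2$.

Let $J=O(n/\sqrt b)$ be an integer bounding the number of types in Lemma~\ref{l:types}, and put $q=2d(J+1)$. Choose $K$ to minimise
\[
\sum_{s\text{ thin}}\len\rho_s(K)+\frac{b}{20q}\len(L_{<\eps}/K).
\]
Comparison with $L_{<\eps}$ gives $\len(L_{<\eps}/K)\le20qd^2=O(n^4b^{-7/2})$. The minimality also gives the following property.
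\begin{itemize}
\item[$(*)$] If $K'\le K$ is graded and $\len(K/K')\le q$, then $\rho_s(K')=\rho_s(K)$ for all but at most $b/20$ thin values of $s$.
\end{itemize}
For a contradiction, suppose that in some nonzero word the letters in $K$ have total degree greater than $1/2$.

\medskip
\emph{Step 2: the module attached to a chain.}
Let $K=K_1\ge\dots\ge K_m$ be graded subgroups. The \emph{type} of a nonzero homogeneous $x\in L$ is the largest $j$ with $x\in K_j$, or $0$ if $x\notin K$. Its multidegree is $(\deg x)e_j$ if it has type $j\ge1$, and $0$ otherwise. The multidegree of a word is the sum of the multidegrees of its letters.

Order $\R^m$ by comparing the sequences
\[
(\alpha_1+\dots+\alpha_m,\ \alpha_2+\dots+\alpha_m,\ \dots,\ \alpha_m)
\]
lexicographically. Let $L^{\ge\alpha}$ and $L^{>\alpha}$ be the spans of the words of multidegree at least $\alpha$ and greater than $\alpha$, respectively. Put
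\[
V_\alpha=L^{\ge\alpha}/L^{>\alpha},\qquad V=\bigoplus_\alpha V_\alpha.
\]
Then $\len V=n$. The component $V_\alpha$ is spanned by the images of the words of multidegree $\alpha$, and it inherits a grading $V_\alpha=\bigoplus_tV_{\alpha,t}$ by degree. Each letter induces an endomorphism of $V$ of its own multidegree.

The hypothesis of Lemma~\ref{l:types} holds. Indeed, the subgroups
\[
D_\sigma=\{g\in L:[L^{\ge\alpha},g]\subseteq L^{\ge\alpha+\sigma}\text{ for all }\alpha\}
\]
form a descending chain. A nonzero commutator of multidegree $\sigma$ is induced by an element of $D_\sigma$ which lies in no $D_{\sigma'}$ with $\sigma'>\sigma$, and this can happen for at most $n$ values of $\sigma$.

Call a type $j\ge1$ \emph{active} if $V_\alpha\ne0$ for some $\alpha$ with $\alpha_j>0$ and $|\alpha|\ge1/10$. By Lemma~\ref{l:types}, at most $J$ types are active.

Adding a term $K_{m+1}$ to the chain refines the filtration of $L$. The old component $V_\beta$ is filtered by the new components whose multidegrees $\alpha$ satisfy $\alpha_j=\beta_j$ for $j<m$ and $\alpha_m+\alpha_{m+1}=\beta_m$. So an active type $j<m$ remains active.

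We shall show that, if $\len(K/K_m)\le q$, then we can choose $K_{m+1}$ with $\len(K_m/K_{m+1})\le2d$ so that type $m$ is active for the longer chain. Doing this $J+1$ times gives the required contradiction.

\medskip
\emph{Step 3: extending the chain.}
Let $\alpha$ be the greatest multidegree of a nonzero word, and fix such a word. Then $V_\alpha\ne0$ and $|\alpha|>1/2$. Suppose that a letter $x\in K$ of this word acts at some $s$ with $\rho_s(K_m)=\rho_s(K)$. We may replace $x$ by an element of $K_m$ of the same degree without changing the value of the word. By the maximality of $\alpha$, it follows that $x\in K_m$. Hence $(*)$ gives
\[
\alpha_m>\tfrac12-2\eps\bigl(\tfrac b{20}+\tfrac b{20}\bigr)=\tfrac3{10}.
\]

Consider the words in which the letters of type $m$ acting at thin values of $s$ have total degree less than $1/10$. Let $W\le V$ be spanned by their images, each word being taken in the component of its own multidegree. The $m$th coordinate of such a multidegree is less than $2/10$, so $V_\alpha\not\le W$.

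Choose $\beta$ and $t$ with $V_{\beta,t}\not\le W$ and $t$ least. By the definition of $W$ we have $\beta_m\ge1/10$. Let $\eta\colon V_{\beta,t}\to\Z/p\Z$ be a nonzero homomorphism vanishing on $W\cap V_{\beta,t}$. We define $K_{m+1}$ in each degree $\lambda<\eps$. If $t-\lambda$ lies in a thin interval, we take those $x\in K_m$ of degree $\lambda$ for which
\[
\eta(V_{\beta-\lambda e_m,\,t-\lambda}\,x)=0.
\]
Otherwise we take all of $K_m\cap L_\lambda$. In the first case the index in degree $\lambda$ is at most $|L_{t-\lambda}|$. The numbers $t-\lambda$ lie in at most two intervals, so $\len(K_m/K_{m+1})\le2d$.

Consider a nonzero word of multidegree $\beta$ and degree $t$, all of whose letters from $K_m$ lie in $K_{m+1}$. Its image in $V$ is $ux$, where $x$ is the last letter, and $u\in W$ by the minimality of $t$. If $x$ has type $m$ and acts at a thin value, then $\eta(ux)=0$ by the definition of $K_{m+1}$. Otherwise $ux\in W$, and again $\eta(ux)=0$. So these words do not span $V_{\beta,t}$. Therefore some nonzero component of the refinement of $V_\beta$ has positive $m$th coordinate. Since $|\beta|\ge1/10$, type $m$ is active.
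\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Let $|G|=p^n$. It suffices to find a normal subgroup of class at most $2b$ and of the stated index when $b$ is an integer with $20\le b\le n$, since the result is trivial if $b$ is bounded or if $b\ge n$. Put $\eps=1/b$.

The filtrations $w$ with values in $[0,1]$ on $G\setminus\{1\}$ form a compact set. For $1\le i\le n$ put
\[
w_i=\max\{t:|G:G_t|<p^i\}.
\]
This is a continuous and monotone function of $w$. Let $u(t)=\log t-t/\eps$ for $0<t\le\eps$, let $u(t)=u(\eps)$ for $t\ge\eps$, and let $u(0)=-\infty$. Then $u$ is non-decreasing, and $tu'(t)=\max(0,1-t/\eps)$ for $t>0$.

Choose $w$ to maximise $\sum u(w_i)$. The lower central series gives a positive filtration, so the maximum is finite and $w$ is positive. Let $L$ be the associated graded Lie ring. The number $t$ occurs $\len L_t$ times among the $w_i$. Take $K$ as in Proposition~\ref{p:graded}, and put
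\[
a=\len(L_{<\eps}/K),\qquad M=\sum_i\max(0,1-w_i/\eps).
\]

Let $\delta>0$ be small. For $x\ne1$, put $\nu(x)=(1+\delta)w(x)$ if the image of $x$ in $L_{w(x)}$ lies in $K$, and $\nu(x)=w(x)$ otherwise. Let $G^*_t$ be generated by the iterated commutators, with any bracketing and including single elements, whose entries have $\nu$-values summing to at least $t$. The function $\nu$ is invariant under conjugation, so these subgroups are normal and $[G^*_s,G^*_t]\le G^*_{s+t}$. They define a filtration $w^*\ge\nu$.

We claim that $w^*\le1+3\delta/4$ on $G\setminus\{1\}$. The $w$-values of the entries of a nontrivial commutator sum to at most $1$, and only finitely many sums are possible. If the sum is less than $1$, then the sum of the $\nu$-values is also less than $1$, as $\delta$ is small. If the sum is $1$, then the corresponding Lie bracket in $L$ is nonzero, and hence so is some left-normed bracket of the same entries. The entries in $K$ then have total degree at most $1/2+\eps\le3/4$. This proves the claim.

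Thus $w^*/(1+3\delta/4)$ is one of the competing filtrations. For small $\delta$, passing from $w$ to $\nu$ multiplies all but $a$ of the weights $w_i<\eps$ by $1+\delta$, and fixes the other weights. So the new filtration increases $\sum u(w_i)$ by at least
\[
\delta(M-a)-\tfrac34\delta M+o(\delta).
\]
By maximality, $M\le4a$. Hence at most $8a$ of the $w_i$ are less than $\eps/2$. The normal subgroup $G_{\eps/2}$ therefore has index at most $p^{8a}$, and it has class at most $2b$.
\end{proof}

\section{Normal subgroups of small exponent}\label{s:exponent}

The proof of Theorem~\ref{t:rank} needs three lemmas. The first is due to Laffey~\cite{laffey} for odd $p$, following an argument of Thompson~\cite{thompson}, and to Gonz\'alez-S\'anchez and Klopsch~\cite{gsk} in general. We include the short proof of the form we need.

\begin{lemma}\label{l:laffey}
A finite $p$-group of rank $r$ has a subgroup of class at most $2$, exponent at most $p^3$ and order at least $p^r$.
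\end{lemma}

\begin{proof}
For a subgroup $S$, write $W(S)=S^{p^2}S'$. Choose $S$ minimal among the subgroups maximising $|S:W(S)|$, and put $W=W(S)$. Then $|S:W|\ge p^r$.

Suppose that $W$ is not central in $S$. The property that every proper subgroup $S_1$ has $|S_1:W(S_1)|<|S:W|$ passes to quotients by normal subgroups inside $W$. So we may assume that $|[W,S]|=p$. Put $C=C_S(W)$. Commutation is a bilinear map $S\times W\to[W,S]$, so $|S:C|=|W:W\cap Z(S)|>1$. The three subgroup lemma gives $C'\le Z(S)$. For $x\in C$ and $g\in S$,
\[
[x^{p^2},g]=[x,g]^{p^2}=[x,g^{p^2}]=1,
\]
as $p$ divides $\binom{p^2}2$. Hence $W(C)\le W\cap Z(S)$, and so $|C:W(C)|\ge|S:W|$, a contradiction.

Thus $S$ has class at most $2$, and $S'$ has exponent at most $p^2$. So $x\mapsto x^{p^3}$ is a homomorphism from $S$ to $W$, and its kernel is the required subgroup.
\end{proof}

The second lemma adapts the method of Thompson's replacement theorem~\cite{thompson} to groups of class $2$.

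\begin{lemma}\label{l:replace}
Let $S$ be a $p$-group of class at most $2$ and exponent at most $p^3$, acting on a finite abelian $p$-group $A$ of rank at most $\rho$. Then $S$ has a subgroup $T$ of index at most $p^{10\rho}$ such that $p^9[A,T]=0$.
\end{lemma}

\begin{proof}
Put $V=A/p^{10}A$. For $T\le S$, let $V_i(T)$ be the annihilator of $I(T)^i$ in $V$. Choose $T$ minimal among the subgroups maximising $|T||V_2(T)|$. Then $|S:T|\le|V|\le p^{10\rho}$.

We claim that $V_3(T)=V$. If not, take $v\in V_4(T)\setminus V_3(T)$. The map $t\mapsto(t-1)v$ is a nontrivial homomorphism $T\to V_3(T)/V_2(T)$. Let $K$ be its kernel. For $k,k'\in K$ and $t\in T$, write $kt=ztk$ with $z\in T'$. Then
\[
(k'-1)(k-1)(t-1)v=(k'-1)(t-1)(k-1)v+(z-1)(k'-1)tkv.
\]
Both $(k-1)v$ and $(k'-1)tkv$ lie in $V_2(T)$, which is centralised by $T'$. So both terms on the right vanish. Thus $V_2(K)$ contains $V_2(T)$ and every $(t-1)v$. It follows that $|K||V_2(K)|\ge|T||V_2(T)|$, contrary to the choice of $T$.

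Now let $t\in T$ and put $X=t-1$, so that $X^3A\le p^{10}A$. Since $t^{p^3}=1$, we have $p^3X\in X^2\Z[t]$, and hence $p^9X\in X^4\Z[t]$. Therefore $p^9XA\le X^4A\le p^{10}XA$, which forces $p^9XA=0$.
\end{proof}

The third is a standard bound of the kind known for Schur multipliers (compare~\cite{moravec}).

\begin{lemma}\label{l:schur}
Let $Z$ be a central subgroup of $E$. If $E/Z$ has exponent dividing $q$ and derived length at most $\delta$, then $E'$ has exponent dividing $q^{2\delta}$.
\end{lemma}

\begin{proof}
Let $B/Z$ be the last nontrivial term of the derived series of $E/Z$. The groups $B'$ and $[B,E]/B'$ are abelian, and each is generated by commutators $[x,g]$ with $x\in B$ which satisfy $[x,g]^q=[x^q,g]=1$ in that group. So $[B,E]$ has exponent dividing $q^2$. Now apply induction to $E/[B,E]$, in which the image of $B$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
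Put $\delta=\lfloor\log_2n\rfloor+1$, $e=9+\delta$ and $s=10+2\delta e$. If $k<s$ we may take $H=1$. Otherwise put $\kappa=\lfloor k/s\rfloor$ and $\rho=n/\kappa$.

Let $H_0=1$, and let $H_{i+1}/H_i$ have largest order among the normal subgroups of $G/H_i$ of exponent at most $p^s$. For some $i<\kappa$ we have $|H_{i+1}/H_i|\le p^\rho$. Put $H=H_i$, which has exponent at most $p^k$. In $Q=G/H$, every normal subgroup of exponent at most $p^s$ has order at most $p^\rho$.

Let $A$ be a maximal abelian normal subgroup of $Q$, written additively. It has rank at most $\rho$, and $Q/A$ acts faithfully on it. Put
\[
A_0=\{a\in A:p^9a=0\},\qquad D=\{g\in Q:[A,g]\le A_0\}.
\]
Each element of $D$ acts on $A$ as $1+X$, where $p^9X=0$ and $X^n=0$. By the binomial theorem, $D/A$ has exponent at most $p^e$.

Apply Lemma~\ref{l:schur} to $E=D/A_0$ and its central subgroup $A/A_0$. It shows that the preimage of $\Omega_1(E/E')$ in $D$ has exponent at most $p^s$. This preimage is normal in $Q$, so it has order at most $p^\rho$. Hence $|E'|\le p^\rho$ and $E/E'$ has rank at most $\rho$. It follows that $|D/A|\le p^{(e+1)\rho}$.

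By Lemma~\ref{l:replace}, a subgroup of $Q/A$ of class at most $2$ and exponent at most $p^3$ has order at most $p^{10\rho}|D/A|$. By Lemma~\ref{l:laffey}, the rank of $Q/A$ is at most $(e+11)\rho$. So $Q$ has rank at most $(e+12)\rho=O(n(\log n)^3/k)$.
\end{proof}

\section{Small faithful modules}\label{s:modules}

We can now construct the modules for Theorem~\ref{t:module}(a). The main case is the following.

\begin{prop}\label{p:module}
Let $b$ and $k$ be positive integers. Let $G$ be a $p$-group of order at most $p^n$ and class at most $b$, and let $H$ be a normal subgroup of exponent at most $p^k$. Then $G$ has a normal subgroup $N$ such that $G/N$ has exponent at most $p^2(b+1)$ and $HN$ has a faithful module of length at most $n(n+1)^{10k(b+1)}$.
\end{prop}

The subgroup $N$ will carry a logarithm. We combine this logarithm with Lemma~\ref{l:collect} applied to $H$, so that the exponent of $G$ itself never enters. The valuation techniques are those of Lazard~\cite{lazard}.

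Let $F$ be the free nilpotent pro-$p$ group of class $b$ on symbols $x_g$ for $g\in G$. Let $\pi\colon F\to G$ be the natural map, with kernel $R$. Let $T$ be the free associative $\Z_p$-algebra on symbols $X_g$, modulo the monomials of degree greater than $b$, and put $T_\Q=\Q_p\otimes T$. We embed $F$ in $T$ by $x_g\mapsto1+X_g$, and let $\ff$ be the $\Q_p$-Lie subalgebra of $T_\Q$ generated by the $\log x_g$. Then
\begin{equation}\label{e:magnus}
F=T\cap\exp\ff.
\end{equation}
Indeed, the lowest nonconstant term of an element of the right side is a homogeneous Lie element with coefficients in $\Z_p$. By the theorems of Magnus and Witt \cite[Chapter~5]{mks}, it is also the lowest nonconstant term of an element of $F$, and \eqref{e:magnus} follows by induction on the degree.

Conjugation by $F$ makes $\ff$ into a left $T_\Q$-module, in which $a\in\ff$ acts as $\ad a$. Put
\[
e=b+1,\qquad\tau=e/(p-1).
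\]
For $u\in T_\Q$, let $\omega(u)$ be the minimum of $e\,v_p(c)+\deg X$ over the terms $cX$ of $u$, where $X$ is a monomial and $v_p$ is the $p$-adic valuation. Then $\omega(uu')\ge\omega(u)+\omega(u')$. Since $e>b$, we have
\[
p^iT=\{u:\omega(u)\ge ie\},
\]
and the maximal ideal of $T$ is $\mm=\{u:\omega(u)>0\}$.

The function $g\mapsto\omega(g-1)$ is a filtration of $F$ with values at least $1$. It satisfies \eqref{e:power} with $E=e$. As $v_p(i!)\le(i-1)/(p-1)$, we have $\omega(\log g)=\omega(g-1)$ whenever either side exceeds $\tau$. Define
\[
\LL=\{a\in\ff:\omega(a)>3\tau/2\},\qquad\Gamma=\{g\in F:\omega(g-1)>3\tau/2\},\qquad N=\pi(\Gamma).
\]
Then $\LL$ is a $T$-submodule of $\ff$, and $\Gamma=\exp\LL$ by \eqref{e:magnus}. If $p^i$ is the least power of $p$ with $i\ge0$ and $p^i\ge\tau$, then \eqref{e:power} shows that $\Gamma$ contains all $p^{i+1}$th powers. So $G/N$ has exponent at most $p^2e$.

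We recall that the terms of degree $l$ in the Hausdorff series $\log(\exp a_1\cdots\exp a_j)$ are Lie monomials with coefficients in $p^{-\lfloor(l-1)/(p-1)\rfloor}\Z_p$. (See \cite[Chapter~II, \S8]{bourbaki} for $j=2$; the general case follows by substitution.) A Lie monomial involving $a_1$ is an integer combination of expressions $(\ad a_{i_2})\cdots(\ad a_{i_l})a_1$ with the same entries. So, when all the $a_i$ lie in $\LL$, such a term of the series has the form
\begin{equation}\label{e:bch}
\theta a_1,\qquad\text{where }\theta\in T\text{ and }\omega(\theta)\ge\sum_{r=2}^l(\omega(a_{i_r})-\tau).
\end{equation}
In particular, for $a,u\in\LL$,
\begin{equation}\label{e:two}
\log(\exp a\exp u)=a+(1+\theta)u\qquad\text{for some }\theta\in\mm.
\end{equation}

\begin{lemma}\label{l:log}
The set $\Lambda=\log(R\cap\Gamma)$ is a $T$-submodule of $\LL$, and the logarithm induces a bijection $N\to\LL/\Lambda$.
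\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the $T$-submodule generated by $\Lambda$, and put $\Lambda_i=\mm^i\Lambda_0$. By \eqref{e:two}, $\exp\Lambda_i$ is a group, and the logarithm induces a homomorphism from it to $\Lambda_i/\Lambda_{i+1}$ with kernel $\exp\Lambda_{i+1}$.

We show that $R\cap\exp\Lambda_i$ maps onto $\Lambda_i/\Lambda_{i+1}$. This is clear for $i=0$. Suppose that it holds for $i$, and let $r=\exp a\in R\cap\exp\Lambda_i$ and $g\in F$. Then $\log r^p=pa$. By \eqref{e:two}, the logarithm of $r^{-1}grg^{-1}$ is $(1+\theta)^{-1}(g-1)a$ for some $\theta\in\mm$, and this is congruent to $(g-1)a$ modulo $\Lambda_{i+2}$. The elements $pa$ and $(g-1)a$ span $\Lambda_{i+1}/\Lambda_{i+2}$, so the assertion holds for $i+1$.

Since $R$ is closed, it follows that $\exp\Lambda_0\le R$, so $\Lambda=\Lambda_0$. Finally, \eqref{e:two} shows that $g,h\in\Gamma$ satisfy $\log h-\log g\in\Lambda$ if and only if $\log(g^{-1}h)\in\Lambda$.
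\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:module}]
Extend the bijection of Lemma~\ref{l:log} to a linear map $\phi\colon\Z_pN\to\LL/\Lambda$. Let $\nu_1,\dots,\nu_j,\nu\in N$ be the images of $\exp a_1,\dots,\exp a_j,\exp a\in\Gamma$. By inclusion and exclusion,
\begin{equation}\label{e:product}
\phi\bigl((\nu_1-1)\cdots(\nu_j-1)\nu\bigr)
\end{equation}
is represented by the sum of those terms of $\log(\exp a_1\cdots\exp a_j\exp a)$ which involve all of $a_1,\dots,a_j$. In particular, $\phi(I(N)^{b+1})=0$.

\medskip
\emph{Step 1: a filtration of $H$.}
Let $F_H$ be the closed subgroup of $F$ generated by the $x_h$ with $h\in H$. For $h\in H$, let $\omega_H(h)$ be the supremum of $\omega(g-1)$ over the preimages $g$ of $h$ in $F_H$.

Suppose that $g\in F_H$ and $\omega(g-1)>\tau+ke$. Then $\exp(p^{-k}\log g)$ lies in $T$, and so in $F_H$ by \eqref{e:magnus} applied to $F_H$. Thus $\pi(g)$ is a $p^k$th power in $H$, and $\pi(g)=1$. So $\omega_H(h)\le\tau+ke$ for $h\ne1$, and $\omega_H$ is a filtration satisfying \eqref{e:power} with $E=e$.

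Put
\[
w=\max(\omega_H,\ 2\omega_H-\tau).
\]
The function $s\mapsto\max(s,2s-\tau)$ is increasing and superadditive on $[0,\infty)$, so $w$ is a filtration. By considering the cases $\omega_H(h)\le\tau$ and $\omega_H(h)>\tau$, we see that $w$ satisfies \eqref{e:power} with $E=2e$. For $h\ne1$ we have $1\le w(h)\le3ke$.

If $w(h)>E/(p-1)=2\tau$, then $\omega_H(h)>3\tau/2$, so $h\in N$. Hence Lemma~\ref{l:collect} applies with $Y=H\cap N$ and $E=2e$, and we adopt its notation. Note also that each $y\in Y\setminus\{1\}$ is the image of $\exp a$ for some $a\in\LL$ with
\[
\omega(a)\ge\omega_H(y)\ge w(y)/2.
\]
Indeed, if $\omega_H(y)>3\tau/2$ we use a preimage in $F_H$ attaining the supremum, and otherwise any preimage in $\Gamma$ will do.

\medskip
\emph{Step 2: $\phi$ vanishes on products of large weight.}
Put $m=9ke$. Let
\[
\beta=p^v(y_1-1)\cdots(y_j-1),\qquad j\ge1,\quad y_i\in Y\setminus\{1\},
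\]
have weight at least $m$. We claim that $\phi(\beta\nu)=0$ for all $\nu\in N$.

Choose $a_i$ for $y_i$ as in Step~1. Then $\omega(a_i)-\tau\ge\omega(a_i)/3\ge w(y_i)/6$. By \eqref{e:bch} and \eqref{e:product}, $\phi(\beta\nu)$ is represented by $\theta a_1$, where
\[
\omega(\theta)\ge ve+\frac16\sum_{i\ge2}w(y_i)\ge\frac{m-w(y_1)}6\ge ke.
\]
So $\theta\in p^kT$. But $p^ka_1\in\Lambda$, because $y_1^{p^k}=1$. This proves the claim.

\medskip
\emph{Step 3: the module.}
Put $P=HN$, and consider the two-sided ideal
\[
\mathcal J=I(H)^m\,\Z_pP+\Z_pP\,I(N)^{b+1}+p^n\Z_pP.
\]
We have $\Z_pP=\bigoplus_\alpha x^\alpha\Z_pN$. Extend $\phi$ by letting it vanish on the summands with $\alpha\ne0$.

By Lemma~\ref{l:collect}, an element of $I(H)^m$ has the form $\sum x^\alpha\beta_\alpha$ with $\beta_\alpha\in B_{m-w(\alpha)}$. Since $\beta_0$ has augmentation $0$, it is a linear combination of products as in Step~2. As $I(H)^m\Z_pP=I(H)^m\Z_pN$, it follows that $\phi$ vanishes on the first summand of $\mathcal J$. It also vanishes on the other two, since $\phi(I(N)^{b+1})=0$ and $|\LL/\Lambda|=|N|\le p^n$. Furthermore, since $m>w(g_i)$, the coefficient of $g_i-1$ in any element of $\mathcal J$ has augmentation divisible by $p$.

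Let $1\ne z\in P$. If $z\in N$, then $\phi(z-1)\ne0$. Otherwise $z=g_1^{\alpha_1}\cdots g_s^{\alpha_s}\nu$ with $\nu\in N$ and $0<\alpha_i<p$ for some $i$, and the coefficient of $g_i-1$ in $z-1$ is $\alpha_i\nu$. In both cases $z-1\notin\mathcal J$. So $P$ acts faithfully on $\Z_pP/\mathcal J$. This module is killed by $p^n$. It is spanned by at most $(n+1)^{m+b+1}$ elements, since $\Z_pP=\Z_pH\cdot\Z_pN$. As $m+b+1\le10ke$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:module}(a) and~\ref{t:cover}]
Let $|G|=p^n$, and put $b=\lceil n^{7/8}\rceil$ and $k=\lceil n^{1/16}\rceil$. By Theorem~\ref{t:class}, $G$ has a normal subgroup $G_0$ of class at most $b$ and index $p^a$, where $a=O(n^{15/16})$.

First assume that $p\le n$. By Theorem~\ref{t:rank}, $G_0$ has a normal subgroup $H$ of exponent at most $p^k$ such that $G_0/H$ has rank $\rho=O(n^{15/16}(\log n)^3)$. Apply Proposition~\ref{p:module} to $G_0$ and $H$. The group $G_0/HN$ has rank at most $\rho$, exponent at most $n^2(n+1)$ and derived length $O(\log n)$. Hence
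\[
\log|G:HN|\le a\log n+O(\rho(\log n)^2)=O(n^{15/16}(\log n)^5).
\]
The group $HN$ has a faithful module of length $\exp(O(n^{15/16}\log n))$, and we induce this module to $G$.

Now assume that $p>n$. Then $G$ has class less than $p$, and the Lazard correspondence \cite[Chapter~10]{khukhro} identifies $G$ with a Lie ring $L$, multiplication being given by the Hausdorff series. The subgroup $G_0$ becomes an ideal of class at most $b$. Extend the identity map to a linear map $\phi\colon\Z_pG\to L$. A Lie monomial vanishes if it has at least $n$ entries, or at least $b+1$ entries from $G_0$. So the description of \eqref{e:product} shows that $\phi$ vanishes on
\[
\mathcal J=I(G)^n+I(G_0)^{b+1}\Z_pG+p^n\Z_pG.
\]
Since $\phi(z-1)\ne0$ for $z\ne1$, the module $\Z_pG/\mathcal J$ is faithful.

Choose $g_1,\dots,g_a\in G$ such that every element of $G/G_0$ is the image of a product $g_1^{\alpha_1}\cdots g_a^{\alpha_a}$. Then $\Z_pG/\mathcal J$ is generated, as a module over $\Z_pG_0/I(G_0)^{b+1}$, by the products $(g_1-1)^{\alpha_1}\cdots(g_a-1)^{\alpha_a}$ with all $\alpha_i<n$. So its length is at most $n(n+1)^{a+b+1}$.

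This proves Theorem~\ref{t:module}(a), and Theorem~\ref{t:cover} follows by Lemma~\ref{l:cover}.
\end{proof}

\section{Groups with no small faithful module}\label{s:lower}

We turn to parts (b) and (c) of Theorem~\ref{t:module}. Call an element $y$ of a group an \emph{$r$-fold commutator} if there are elements $a_1,\dots,a_r,b_1,\dots,b_r$, all commuting with $y$, such that $[a_i,b_i]=y$ for all $i$, and $[a_i,a_l]=[a_i,b_l]=1$ for $i\ne l$.

\begin{lemma}\label{l:heis}
Let a group act on a finite abelian $p$-group $M$, and let $y$ be an $r$-fold commutator. If $(\len M)^2<\binom rj$, then $(y-1)^jM=0$.
\end{lemma}

\begin{proof}
For each $j$-element subset $S$ of $\{1,\dots,r\}$, put $u_S=\prod_{i\in S}(a_i-1)\in\End(M)$. Since $\len\End(M)<\binom rj$, there is a relation $\sum c_Su_S=0$ with integer coefficients in which some $c_S$ is prime to $p$. Apply the operators $u\mapsto b_i^{-1}ub_i-u$ for all $i$ in this set $S$. They annihilate every other term, and leave $c_S(\prod_{i\in S}a_i)(y-1)^j=0$.
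\end{proof}

Our examples are subgroups of central extensions of special linear groups. We use the following facts about the Steinberg group $\St(\mathcal O)$ of a commutative local ring $\mathcal O$ which is not a field; see \cite[Chapter~III, \S5]{weibel}. The group $\St(\mathcal O)$ is a central extension of $\SL(\mathcal O)$ by $K_2(\mathcal O)$. It has generators $x_{ij}(a)$. For units $u$ it has elements $h_{ij}(u)$, which are words in generators $x_{ij}$ and $x_{ji}$ and lift diagonal matrices with entries $u,u^{-1}$ in positions $i,j$. The symbol
\[
\{u,v\}=[h_{ij}(u),h_{il}(v)]\in K_2(\mathcal O)
\]
does not depend on the distinct indices $i,j,l$. When $1-ab$ is a unit, the Dennis--Stein symbol is
\begin{equation}\label{e:ds}
\langle a,b\rangle=x_{ji}\Bigl(\frac{-b}{1-ab}\Bigr)\,x_{ij}(-a)\,x_{ji}(b)\,x_{ij}\Bigl(\frac a{1-ab}\Bigr)\,h_{ij}(1-ab)^{-1}.
\end{equation}
It equals $\{a,1-ab\}$ if $a$ is a unit. By \cite[Theorem~III.5.11.1]{weibel}, the abelian group $K_2(\mathcal O)$ is generated by these symbols, subject only to the relations
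\[
\langle a,b\rangle=\langle b,a\rangle^{-1},\qquad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\qquad
\langle a,bc\rangle=\langle ab,c\rangle\langle ac,b\rangle.
\]

\begin{lemma}\label{l:symbol}
Let $q$ be a power of $p$, and let $\mathcal O=\mathbb F_p[X,Y]/(X,Y)^{3q+1}$. There is a homomorphism $\chi\colon K_2(\mathcal O)\to\Z/pq\Z$ which maps $\{1-X,1-XY\}$ to a generator.
\end{lemma}

\begin{proof}
For $a,b\in\Z_p[[X,Y]]$ with $1-ab$ a unit, consider the form
\[
\frac{da\wedge db}{1-ab},
\]
which equals $-d\log a\wedge d\log(1-ab)$ when $a\ne0$. These forms satisfy the three relations above, written additively. Let $\chi(a,b)$ be the coefficient of $X^{2q}Y^q\,\frac{dX}X\wedge\frac{dY}Y$ in this form, reduced modulo $pq$.

We must check that $\chi(a,b)$ depends only on the images of $a$ and $b$ in $\mathcal O$. By the first two relations, it suffices to show that $\chi(a,c)=0$ if $c\in(X,Y)^{3q+1}$ or $p\mid c$. The first case is clear by degrees. In the second case the form is $-d(g\,da)$, where $g=\sum_{i\ge1}a^{i-1}c^i/i$ is divisible by $p$. Differentiation multiplies the relevant coefficients of $g\,da$ by $2q$ and $q$, so $\chi(a,c)=0$.

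Finally,
\[
d\log(1-X)\wedge d\log(1-XY)=\frac X{1-X}\,\frac{XY}{1-XY}\,\frac{dX}X\wedge\frac{dY}Y,
\]
in which the coefficient of $X^{2q}Y^q$ is $1$.
\end{proof}

\begin{prop}\label{p:lower}
Let $t\ge1$ and $j=t(p-1)+1$. There is a group of order $p^n$, with $n=O(p^{6t-2})$, all of whose faithful modules $M$ of $p$-power order satisfy $(\len M)^2\ge\binom{2p^t}j$.
\end{prop}

\begin{proof}
Put $q=p^{2t-1}$ and $r=2p^t$, and take $\mathcal O$ and $\chi$ from Lemma~\ref{l:symbol}. Let $\mm$ be the maximal ideal of $\mathcal O$. The matrices in $\SL_{3r}(\mathcal O)$ which are upper unitriangular modulo $\mm$ form a $p$-group. Let $G$ be its preimage in $\St(\mathcal O)/\ker\chi$. Then $\log_p|G|\le9r^2\dim\mathcal O+2t=O(p^{6t-2})$.

The element $z=\{1-X,1-XY\}$ of $G$ has order $p^{2t}$. It is an $r$-fold commutator, as we see by writing it on $r$ disjoint triples of indices.

Let $\mathcal Y$ consist of the elements $x_{il}(a)$, where $a\in\mm$ and $\{i,l\}=\{3r-2,3r-1\}$. Each has order dividing $p$. Each is also an $r$-fold commutator in $G$, because
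\[
x_{il}(a)=[x_{is}(a),x_{sl}(1)]\qquad(1\le s\le r).
\]
By \eqref{e:ds}, the element $h_{3r-2,3r-1}(1-XY)$ is a product of elements of $\mathcal Y$ and a central element. Taking the commutator with $h_{3r-2,3r}(1-X)$, we see that $z$ lies in the normal closure of $\mathcal Y$ in $G$.

Suppose that $G$ acts on $M$, and that $(\len M)^2<\binom rj$. By Lemma~\ref{l:heis}, $M$ is killed by $(z-1)^j$ and by $(y-1)^j$ for all $y\in\mathcal Y$. Since $y^p=1$, we have $p(y-1)\in(y-1)^p\Z_p[y]$. Hence $p^t(y-1)$ kills $M$. So $\mathcal Y$ acts trivially on the submodule $p^tM$, and therefore so does $z$. On $M$ we now have
\[
z^q-1=\sum_{0<i<j}\binom qi(z-1)^i=0,
\]
because $j\le p^t$ and so each binomial coefficient is divisible by $p^t$. As $z^q\ne1$, the action is not faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:module}(b) and (c)]
We use the inequality $\binom rj\ge(r/j)^j$. For (b), fix $p$ and take $t$ as large as possible subject to the group in Proposition~\ref{p:lower} having order at most $p^n$. Then $t\ge\frac16\log_pn-O(1)$, and $\log\mu_p(n)$ is at least a positive multiple of $t^2$ when $n$ is large. For (c), take $t=1$, which gives a group of order $p^{O(p^4)}$ whose faithful modules have length at least $2^{p/2}$. By Bertrand's postulate, we can choose $p$ within a constant factor of $n^{1/4}$.
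\end{proof}

\section{Abelian groups}\label{s:abelian}

\begin{proof}[Proof of Theorem~\ref{t:abelian}]
An abelian cover of $\{C_8,C_4^2,C_2^4\}$ contains $C_8\times C_4\times C_2^2$ (see \cite[Proposition~7.4]{ccdhs}), so it has order at least $128$. We give a cover of order $64$.

Let $G$ consist of the pairs $(x\mapsto ux+v,\ z)$, where the first entry is an invertible affine map of $\Z/8\Z$, the second lies in $\Z/4\Z$, and $z\equiv v\pmod2$. This is a subgroup of index $2$ in a direct product of order $128$.

The element $(x\mapsto x+1,\ 1)$ has order $8$. The elements with $v\in\{0,4\}$ form a subgroup isomorphic to $C_2^4$. Finally, the elements
\[
(x\mapsto-x+1,\ 1)\qquad\text{and}\qquad(x\mapsto5x+2,\ 0)
\]
commute, and their squares are the distinct involutions $(x\mapsto x,\ 2)$ and $(x\mapsto x+4,\ 0)$. So they generate a subgroup isomorphic to $C_4^2$.
\end{proof}

\section{Further directions}\label{s:further}

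The main problem left open is the first half of Question~\ref{q:kohl}. By Theorem~\ref{t:module}(b), a negative answer would need covers quite unlike ours.

\begin{question}
For fixed $p$, is $f_p(n)$ bounded by a polynomial in $n$?
\end{question}

We have no reason to think that the exponent $15/16$ is best possible. One source of loss is Theorem~\ref{t:class}, and an affirmative answer to the next question would reduce the exponent to $2/3$ by the proof in Section~\ref{s:modules}.

\begin{question}
Does every group of order $p^n$ have a normal subgroup of class at most $b$ and index at most $p^{n^{1+o(1)}/b}$?
\end{question}

Lastly, our methods use nilpotency throughout, but the problem makes sense for groups of any order.

\begin{question}
Does a minimum $N$-cover have order $\exp(N^{o(1)})$ as $N\to\infty$ through all integers?
\end{question}

\begin{thebibliography}{99}

\bibitem{birkhoff}
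G. Birkhoff, Representability of Lie algebras and Lie groups by matrices, \emph{Ann. of Math.} \textbf{38} (1937), 526--532.

\bibitem{bourbaki}
N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{burde}
D. Burde, A refinement of Ado's theorem, \emph{Arch. Math.} \textbf{70} (1998), 118--127.

\bibitem{ccdhs}
P. J. Cameron, D. Craven, H. R. Dorbidi, S. Harper and B. Sambale, Minimal cover groups, \emph{J. Algebra} \textbf{660} (2024); arXiv:2311.15652.

\bibitem{gsk}
J. Gonz\'alez-S\'anchez and B. Klopsch, On $w$-maximal groups, \emph{J. Algebra} \textbf{328} (2011), 155--166.

\bibitem{hpps}
Z. Halasi, K. Podoski, L. Pyber and E. Szab\'o, On $p$-groups with a maximal elementary abelian normal subgroup of rank $k$, arXiv:2305.02037.

\bibitem{jennings}
S. A. Jennings, The structure of the group ring of a $p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} \textbf{50} (1941), 175--185.

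\bibitem{kempf}
G. R. Kempf, Instability in invariant theory, \emph{Ann. of Math.} \textbf{108} (1978), 299--316.

\bibitem{khukhro}
E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, Cambridge University Press, 1998.

\bibitem{kourovka}
E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory: The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{laffey}
T. J. Laffey, The minimum number of generators of a finite $p$-group, \emph{Bull. London Math. Soc.} \textbf{5} (1973), 288--290.

\bibitem{lazard}
M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{26} (1965).

\bibitem{lazorec}
M.-S. Lazorec, Minimum $\mathcal F$-covers: the supersolvable and metabelian cases, arXiv:2602.06220.

\bibitem{mks}
W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem{moravec}
P. Moravec, Schur multipliers and power endomorphisms of groups, \emph{J. Algebra} \textbf{308} (2007), 12--25.

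\bibitem{rips}
E. Rips, On the fourth integer dimension subgroup, \emph{Israel J. Math.} \textbf{12} (1972), 342--346.

\bibitem{thompson}
J. G. Thompson, A replacement theorem for $p$-groups and a conjecture, \emph{J. Algebra} \textbf{13} (1969), 149--151.

\bibitem{weibel}
C. A. Weibel, \emph{The $K$-book: An Introduction to Algebraic $K$-theory}, American Mathematical Society, 2013.

\end{thebibliography}
\end{document}
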